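\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\tK}{\widetilde K}
\newcommand{\tR}{\widetilde R}
\newcommand{\lc}{\lambda_{\mathrm{crit}}}
\newcommand{\ls}{\lambda_{\mathrm{sep}}}
\title{Efimov effect in an internal spectral gap of a three-particle lattice Hamiltonian for every mass ratio greater than one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

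\begin{abstract}
We consider two identical fermions and a third particle on $\Z^3$, with the mixed coupling tuned to a resonance at the free upper edge. Efimov accumulation at this edge, including accumulation in an internal gap, is known for mass ratios $\gamma>\gamma_*\approx13.607$ and total quasi-momenta near $\pi\mathbf1$. We show that it occurs for every $\gamma>1$ on a nonempty open set of quasi-momenta, and for no quasi-momentum when $\gamma=1$. We determine the leading behaviour of the counting function for all $\gamma\ge1$, all quasi-momenta and all nonnegative fermion couplings. Besides boundedness and the logarithmic law, a third regime appears, in which the count grows like an explicit multiple of $|\log\delta|\log|\log\delta|$. For $\gamma>\gamma_*$, the quasi-momenta that carry an Efimov sequence are described exactly by one explicit inequality.
\end{abstract}

\section{Introduction}
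Lakaev \cite{L} constructed an Efimov sequence in a gap of the essential spectrum of a lattice system of two fermions and a third particle. His theorem requires the mass ratio to exceed the continuum critical value $\gamma_*\approx13.607$, and the quasi-momentum to lie in an unspecified small neighbourhood of $\pi\mathbf1$. We study the same operator on the whole torus of quasi-momenta and find that the critical value drops from $\gamma_*$ to $1$.

\subsection{Main contributions}
We obtain:
\begin{itemize}
\item[(N1)] Efimov accumulation for every $\gamma>1$, both in the internal gap and above the essential spectrum, and its absence for $\gamma=1$;
\item[(N2)] the leading counting asymptotics for all $\gamma\ge1$ and all quasi-momenta, with finiteness whenever the logarithmic coefficient vanishes;
\item[(N3)] an accumulation law faster than Efimov's, with an explicit constant;
\item[(N4)] for $\gamma>\gamma_*$, the maximal set of quasi-momenta on which the main theorem of \cite{L} holds. It covers the torus except for layers of width at most $6/\gamma$.
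\end{itemize}

\subsection{Relation to previous results}
The value $\gamma_*$ goes back to Efimov \cite{Ef}. Basti and Teta \cite{BT} proved that in the continuum it separates logarithmic accumulation from a finite discrete spectrum. On the lattice, the effect for $\gamma>\gamma_*$ and quasi-momenta near the symmetric point is due to Lakaev and Shermatov \cite{LS}. The problem with a coupling independent of the quasi-momentum was studied in \cite{ALD}. The closest result is \cite[Theorem~1.1]{L}, which adds the fermion interaction and the internal gap. From \cite{L} we take the model, the description of the essential spectrum, the counting identity in the gap, and the notion of transversality. The reduction to a truncated convolution is Sobolev's \cite{So}; it was adapted to lattices in \cite{ALM}.

Other ways of lowering a critical mass ratio are known. Nishida and Tan \cite{NT} obtained the value $2.06$ by confining the fermions to a line, and it has been proposed to raise their effective mass with an optical lattice \cite{PAPSS}. At strong coupling, mass thresholds depending on the quasi-momentum govern the appearance of individual lattice trimers \cite{AKK,Do}. In the planar model of \cite{Do}, which has at most two such states, the threshold also reaches $1$.

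The mechanism here is different. For $\gamma$ close to $1$ the effective mass ratios are close to $1$ as well. The accumulation is produced by the linear dependence of the resonance condition on the pair momentum.

\subsection{Model, notation, and main results}
Let $\eta$ be normalized Haar measure on $\T^3=(-\pi,\pi]^3$, and let $\varepsilon(p)=2\sum_j(1-\cos p_j)$. The operator of \cite{L} is
\[
H=H^{\mathrm{free}}_\gamma(K)+\lambda V_{12}+\mu(V_{13}+V_{23}),\qquad\lambda\ge0,\quad\mu>0,
\]
on the antisymmetric functions in $L^2((\T^3)^2)$. Its free part multiplies by $\mathcal E(p,q)=\varepsilon(p)+\varepsilon(q)+\gamma\varepsilon(K-p-q)$. The nearest-neighbour term $V_{12}$ and the contact terms $V_{13},V_{23}$ are written out in Section~\ref{sec:model}. We assume $\gamma\ge1$ throughout and put
\[
E_+=\max\mathcal E,\qquad w(p,q)=E_+-\mathcal E(\pi\mathbf1+p,\pi\mathbf1+q),\qquad\tK=K-\pi\mathbf1.
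\]
By coordinate reflections we may take $\tK\in[0,\pi]^3$. Functions of $K$ are extended to the torus by this symmetry.

\paragraph{Threshold parameters.}
Define $k_j,\rho_j\in[0,\pi/2)$ by $2k_j+\rho_j=\tK_j$ and $\gamma\sin\rho_j=\sin k_j$, and set
\[
r_j^0=\cos k_j+\gamma\cos\rho_j,\qquad d_j=\frac{\gamma\cos\rho_j}{r_j^0},\qquad
\tau_j=\frac{\sin k_j}{r_j^0(1-d_j^2)^{1/2}}.
\]
For $s\ge0$ and $r\in(0,\infty)^3$ let
\[
G(s,r)=\int\frac{\eta(du)}{s+\sum_jr_j(1-\cos u_j)},\qquad J(r)=G(0,r),\qquad
R_j(r)=2\pi\sqrt{r_jr_1r_2r_3}\,|\partial_jJ(r)|.
\]
We always take the resonant coupling $\mu=\mu_{\mathrm c}^+=2/J(r^0)$, as in \cite{L}. The regimes are distinguished by the continuous function
\begin{equation}\label{eq:Theta}
\Theta(K)=\Bigl(\sum_{j=1}^3\tau_j^2R_j(r^0)^2\Bigr)^{1/2}.
\end{equation}
The inequality $\Theta<1$ is the transversality condition of \cite{L}.

\paragraph{Channel functions.}
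For $\delta\ge0$ put $\phi_j(\xi,p)=\sqrt2\sin\bigl(p_j-(\tK_j-\xi_j)/2\bigr)$ and
\[
\Delta(q,\delta)=\frac1\mu-\int\frac{\eta(dp)}{w(p,q)+\delta},\qquad
b_j(\xi,\delta)=\int\frac{\phi_j(\xi,p)^2\,\eta(dp)}{w(p,\tK-\xi-p)+\delta}.
\]
Define
\[
\Omega_\gamma=\{K:\Delta(\cdot,0)\ge0\},\qquad
\lc^{-1}=\max_{j,\xi}b_j(\xi,0),\qquad\ls^{-1}=\min_{j,\xi}b_j(\xi,0).
\]

\paragraph{Counting coefficients.}
Let $D=\operatorname{diag}(d_j)$, $W=(I-D^2)^{1/2}$ and $\ell_j=(1-d_j^2)^{1/2}\tau_jR_j(r^0)$, so that $\Theta=|W^{-1}\ell|$. On $L^2(\Sph^2)$, with surface measure, consider multiplication by $\vartheta_K(\omega)=|W\omega|+\ell\cdot\omega$ and the operator $\widehat\cK(s)$ with kernel
\begin{equation}\label{eq:symbol}
\widehat\cK(s;\omega,\nu)=\frac{\sinh((\pi-\alpha)s)}{2\pi\sin\alpha\,\sinh\pi s},\qquad
\alpha=\alpha(\omega,\nu)=\arccos(-D\omega\cdot\nu).
\end{equation}
We write $n_-$ for the maximal dimension of a subspace on which an operator or form is negative definite. For $\Theta<1$ let
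\[
\cU(K)=\frac1{4\pi}\int_\R n_-\bigl(\vartheta_K+\widehat\cK(s)\bigr)\,ds<\infty.
\]
For $\Theta>0$ let $\omega_0=-W^{-2}\ell/|W^{-2}\ell|$ and $\theta(K)=\arccos|D\omega_0|$.

\begin{theorem}[Accumulation at arbitrary quasi-momentum]\label{thm:main}
Let $\gamma\ge1$, $K\in\T^3$, $\lambda\ge0$ and $\mu=\mu_{\mathrm c}^+$.
\begin{enumerate}[(i)]
\item If $K\notin\Omega_\gamma$ or $\lc<\lambda\le\ls$, then $\sigma_{\mathrm{ess}}(H)$ contains an interval $[E_+,E_++a]$ with $a>0$. If $K\in\Omega_\gamma$, then $\Theta(K)\le1$. In this case $E_+=\sup\sigma_{\mathrm{ess}}(H)$ for $\lambda\le\lc$, and $E_+$ is the lower endpoint of an internal gap of $\sigma_{\mathrm{ess}}(H)$ for $\lambda>\ls$.
\end{enumerate}
Now let $K\in\Omega_\gamma$ and $\lambda\notin(\lc,\ls]$. Fix $\zeta>E_+$ with $(E_+,\zeta]\cap\sigma_{\mathrm{ess}}(H)=\varnothing$. Let $N(\delta)$ be the number of eigenvalues in $(E_++\delta,\zeta)$, with multiplicities. As $\delta\downarrow0$, the following hold.
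\begin{enumerate}[(i)]
\setcounter{enumi}{1}
\item If $\Theta(K)<1$, then
\[
N(\delta)=\cU(K)|\log\delta|+o(|\log\delta|),\qquad\cU(K)\ge\cU(\pi\mathbf1).
\]
If $\cU(K)=0$, then $N$ is bounded.
\item If $\Theta(K)=1$ and $\gamma>1$, then
\begin{equation}\label{eq:newlaw}
N(\delta)\sim\frac{|\log\delta|\,\log|\log\delta|}{4\pi\theta(K)}.
\end{equation}
Moreover, as $K'\to K$ with $\Theta(K')<1$,
\begin{equation}\label{eq:blowup}
\cU(K')\sim\frac1{4\pi\theta(K)}\log\log\frac1{1-\Theta(K')}.
\end{equation}
\item If $\gamma=1$, then $N$ is bounded.
\end{enumerate}
\end{theorem}

\begin{theorem}[The admissible quasi-momenta]\label{thm:region}
If $\gamma\ge13$, then $\Omega_\gamma=\{\Theta\le1\}$, and $\Theta(K)<1$ whenever $\min_j|K_j|\ge3/\gamma$. For every $\gamma\ge1$, the sets $\Omega_\gamma$ and $\{\Theta\le1\}$ coincide in a neighbourhood of the diagonal $K_1=K_2=K_3$, and $\Theta$ takes the value $1$ on this diagonal.
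\end{theorem}

\begin{corollary}[Critical mass ratio]\label{cor:mass}
\leavevmode
\begin{enumerate}[(a)]
\item For every $\gamma>1$, the set $\Omega_\gamma$ contains a nonempty open set on which $\Theta<1$ and $\cU>0$. It also contains points with $\Theta=1$. For $\lambda\notin(\lc,\ls]$ there are infinitely many eigenvalues $E_n\downarrow E_+$ in both cases, and respectively
\[
\log(E_n-E_+)\sim-\frac n{\cU(K)},\qquad\log(E_n-E_+)\sim-\frac{4\pi\theta(K)\,n}{\log n}.
\]
\item For $\gamma=1$ there are no $K$ and $\lambda$ for which discrete eigenvalues accumulate at $E_+$.
\item For $\gamma>\gamma_*$ they accumulate at $E_+$ if and only if $\Theta(K)\le1$ and $\lambda\notin(\lc,\ls]$. In that case the logarithmic law holds exactly when $\Theta(K)<1$.
\end{enumerate}
\end{corollary}

\subsection{Proof strategy and organisation}
As $\Theta\uparrow1$, the weight $\vartheta_K$ develops a quadratic zero at $\omega_0$. On a two-dimensional sphere, a trial function can then concentrate at $\omega_0$ at only a logarithmically small cost. By \eqref{eq:symbol}, its self-interaction has size $e^{-\alpha(\omega_0,\omega_0)|s|}$. The gain from coupling it to a second direction has size $e^{-2\theta|s|}$. The gain dominates for large $|s|$ when $D>\frac12I$, which holds for every $\gamma>1$.

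Section~\ref{sec:model} describes the fibre and its threshold geometry. Section~\ref{sec:channels} treats the channels and proves Theorem~\ref{thm:region}. Section~\ref{sec:count} proves the counting laws. Appendix~\ref{app} contains the inequality for $G$ on which Theorem~\ref{thm:region} rests.

\section{The Hamiltonian and its free upper edge}\label{sec:model}
After translating both momenta by $\pi\mathbf1$, the operator is
\[
H=E_+-w+\lambda\Phi^*\Phi+2\mu\Psi^*\Psi,
\]
where $V_{12}=\Phi^*\Phi$, $V_{13}+V_{23}=2\Psi^*\Psi$, and
\[
(\Psi f)(q)=\int f(p,q)\,\eta(dp),\qquad
(\Phi f)_j(\xi)=\int\phi_j(\xi,p)f(p,\tK-\xi-p)\,\eta(dp).
\]
One has $(\Psi^*g)(p,q)=\frac12[g(q)-g(p)]$. The sign of $\phi_j$ depends on a lift of $\xi$ and does not affect $H$. We may therefore take $\phi_j$ smooth near any prescribed finite set of values of $\xi$.

\begin{lemma}[Geometry of the maximum]\label{lem:geometry}
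One has $w(k,k)=0$, and this is the only zero of $w$ if all $\tK_j<\pi$. In the coordinates $x_j=(r_j^0)^{1/2}(q_j-k_j)$, $y_j=(r_j^0)^{1/2}(p_j-k_j)$,
\begin{equation}\label{eq:Q}
w=Q(x,y)+O\bigl((|x|+|y|)^3\bigr),\qquad Q(x,y)=|x|^2+|y|^2+2Dx\cdot y.
\end{equation}
Furthermore,
\begin{equation}\label{eq:identities}
r_j^0e^{ik_j}=1+\gamma e^{i(\tK_j-k_j)},\qquad
\tau_j^2=\frac{\sin^2k_j}{\sin^2k_j+(r_j^0)^2-\gamma^2}.
\end{equation}
The number $r_j^0$ decreases from $\gamma+1$ to $\gamma$ as $\tK_j$ runs over $[0,\pi]$. Finally, $\gamma/(1+\gamma)\le d_j<1$, and $d_j=\frac12$ if $\gamma=1$.
\end{lemma}
\begin{proof}
The coordinates separate, so we omit $j$. The maximization is trivial for $\tK=0$; let $\tK>0$. At fixed $p+q=2t$ with $|t|\le\pi/2$, the maximum of $\cos p+\cos q+\gamma\cos(\tK-p-q)$ is $f(t)=2\cos t+\gamma\cos(\tK-2t)$. If $|t|<\pi/2$, it is attained only at $p=q=t$. For $0<t<\pi/2$ we have $f(t)\ge f(-t)$, strictly if $\tK<\pi$. On this interval
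\[
\frac{f'(t)}{2\sin2t}=\gamma(\sin\tK\cot2t-\cos\tK)-\frac1{2\cos t}
\]
is strictly decreasing and vanishes at $k$. This locates the maximum.

Taylor's formula gives \eqref{eq:Q}. The relation $\gamma\sin\rho=\sin k$ gives \eqref{eq:identities} and $\rho\le k$, with equality if $\gamma=1$. The assertions about $d$ follow. Both $k$ and $\rho$ increase with $\tK$. At $\tK=\pi$ one finds $\cos k=1/(2\gamma)$ and $r^0=\gamma$.
\end{proof}

\section{Channel spectra and the essential spectrum}\label{sec:channels}

\subsection{The mixed channel and the opening of the gap}
Put
\[
a_j(q)=r_j^0+\cos k_j-\cos q_j,\qquad r_j(q)=|1+\gamma e^{i(\tK_j-q_j)}|,\qquad s(q)=\sum_j\bigl(a_j(q)-r_j(q)\bigr).
\]
Each summand of $s(q)$ is nonnegative, and $2s(q)=\min_pw(p,q)$. A translation of $p$ gives
\begin{equation}\label{eq:DeltaG}
2\Delta(q,\delta)=J(r^0)-G\bigl(s(q)+\delta/2,r(q)\bigr).
\end{equation}

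Near $s=0$, the function $G$ is analytic in $(\sqrt s,r)$, and
\begin{equation}\label{eq:sqrt}
G(s,r)=J(r)-\frac{\sqrt{2s}}{2\pi\sqrt{r_1r_2r_3}}+O(s).
\end{equation}
To see this, substitute $v_j=\sqrt{2r_j}\sin(u_j/2)$ near $u=0$. Up to a function analytic in $(s,r)$, one obtains $\int_0^\epsilon t^2h(t^2,r)(s+t^2)^{-1}dt$, where $h$ is analytic and $h(0,r)=\sqrt2\pi^{-2}(r_1r_2r_3)^{-1/2}$. The nonanalytic part of this integral is $-\frac\pi2\sqrt s\,h(-s,r)$.

Set $\Delta_*=4\pi(r_1^0r_2^0r_3^0)^{1/2}\Delta$. By Lemma~\ref{lem:geometry}, $2s(q)=|Wx|^2+O(|x|^3)$, and $\partial r_j/\partial q_j=\sin k_j$ at $q=k$. Therefore
\begin{equation}\label{eq:expansion}
\Delta_*(x,\delta)=\sqrt{|Wx|^2+\delta}+\ell\cdot x+O(|x|^2+\delta).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
For all $K$, $\gamma>0$ and $\lambda,\mu\ge0$, the essential spectrum is the union of the channel spectra \cite[Section~3.4]{L}. Thus it contains the free band, and it contains $E_++\delta$, $\delta>0$, exactly when $\Delta(q,\delta)=0$ for some $q$ or $\lambda b_j(\xi,\delta)=1$ for some $j,\xi$.

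The functions $\Delta$ and $b_j$ are continuous for $\delta\ge0$ and strictly monotone in $\delta$. Also $\Delta(k,\delta)>0$ for $\delta>0$. Hence the mixed channels contribute nothing above $E_+$ if $K\in\Omega_\gamma$, and contribute all small $\delta>0$ otherwise.

The three functions $b_j(\cdot,\delta)$ agree at $\xi=\tK$, so their values together form an interval. The fermion channel therefore contributes exactly those $\delta$ for which $\lambda\min_{j,\xi}b_j\le1\le\lambda\max_{j,\xi}b_j$. Both extrema decrease strictly to zero as $\delta\to\infty$. This gives the spectral assertions.

If $\Theta>1$, then $\vartheta_K(\omega_0)<0$, so $K\notin\Omega_\gamma$ by \eqref{eq:expansion}.
\end{proof}

If $\tK_j=\pi$, then $\tau_j=1$, and $r_j^0\le r_i^0\le2r_j^0$ for all $i$. Lemma~\ref{lem:R}(a) below then gives $R_j(r^0)>1$. Consequently
\begin{equation}\label{eq:interior}
\Theta(K)\le1\quad\Longrightarrow\quad\tK\in[0,\pi)^3.
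\end{equation}
In particular, the free maximum is unique for $K\in\Omega_\gamma$.

\subsection{Threshold zeros of the channel functions}
At critical parameters the channel functions may vanish away from the free maximum. We show that such zeros are isolated, without assuming nondegeneracy.

\begin{lemma}[Isolated maxima]\label{lem:isolated}
Let $\tK\in[0,\pi)^3$, and let $(\Xi,z^0)$ be $(-\Delta(\cdot,0),k)$ or $(b_j(\cdot,0),\rho)$. The set $\mathcal M$ of global maximum points of $\Xi$ lies in $\prod_l[0,\tK_l]$. Every point of $\mathcal M\setminus\{z^0\}$ is isolated in $\mathcal M$.
\end{lemma}
\begin{proof}
Up to an additive constant,
\[
\Xi(z)=\frac12\int_0^\infty\prod_{l=1}^3e^{-t(c_l-\alpha\cos z_l)}f_l(tr_l)\,dt,\qquad r_l=|1+\beta e^{i(\tK_l-z_l)}|.
\]
Here the $c_l$ are constants and $(\alpha,\beta)$ is $(1,\gamma)$ or $(\gamma,1)$. The function $f_l(t)$ is the mean of $e^{t\cos u}$ or of $2\sin^2u\,e^{t\cos u}$ over the circle. It is strictly increasing and strictly log-convex for $t>0$. Thus $\Xi$ increases when the distance of $z_l$ from $0$ or from $\tK_l$ decreases. For a point outside $[0,\tK_l]$, some point of this arc is no farther from either endpoint and is nearer to one of them. This proves the first assertion. We discard the coordinates with $\tK_l=0$.

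Let $z\in\mathcal M\setminus\{z^0\}$. Then $\Xi$ is analytic near $z$, and
\[
0=\partial_l\Xi=\int g_l\,d\nu,\qquad g_l(t)=r_l'\,(\log f_l)'(tr_l)-\alpha\sin z_l,
\]
where the density of $\nu$ is $t$ times the integrand of $\Xi$. The numbers $r_l'$ and $\sin z_l$ are nonnegative and not both zero. Hence both are positive, and $g_l$ increases strictly through a zero $t_l$. If $l\ne m$ and $t_l\le t_m$, then $tg_l(t)-t_mg_l(t_m)$ has the sign of $t-t_m$. Therefore
\[
\partial_l\partial_m\Xi=\int tg_lg_m\,d\nu=\int\bigl[tg_l(t)-t_mg_l(t_m)\bigr]g_m(t)\,d\nu>0.
\]
By the Perron--Frobenius theorem, the kernel of the nonpositive Hessian is trivial or is spanned by a vector with positive entries. In the second case, maximizing in the transverse directions leaves an analytic function of one variable. So $\mathcal M$ is locally either a point or an arc whose tangent has positive entries.

Let $\mathcal M'$ consist of the nonisolated points of $\mathcal M$ other than $z^0$. The function $\sum_lz_l$ has no local extremum on $\mathcal M'$. On the compact set $\mathcal M'\cup\{z^0\}$, both its maximum and its minimum are therefore attained only at $z^0$. Hence $\mathcal M'=\varnothing$.
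\end{proof}

\begin{lemma}[The mixed determinant]\label{lem:Delta}
Let $K\in\Omega_\gamma$. Then $\Delta(\cdot,0)$ has finitely many zeros. After a change of variables $x\mapsto x+O(|x|^2)$ which preserves $|x|$ and Lebesgue measure, one has, for small $x=t\omega$ and $\delta$,
\begin{equation}\label{eq:local}
\Delta_*(x,0)=t\bigl[(1+O(t))\vartheta_K(\omega)+\chi(t)\bigr],\qquad
\Delta_*(x,\delta)-\Delta_*(x,0)\asymp\frac\delta{t+\sqrt\delta}.
\end{equation}
If $\Theta<1$, then $\chi=0$. If $\Theta=1$, then $ct^M\le\chi(t)\le Ct$ for some $c,C,M>0$.
\end{lemma}
\begin{proof}
The second relation follows from \eqref{eq:DeltaG}, \eqref{eq:sqrt} and analyticity in $\sqrt s$. For $\Theta<1$ the first follows from \eqref{eq:expansion}, with no change of variables. For $0<\Theta\le1$,
\begin{equation}\label{eq:weight}
\vartheta_K(\omega)=|W\omega|\bigl(1-\Theta\cos\angle(W\omega,W\omega_0)\bigr)\asymp|\omega-\omega_0|^2+1-\Theta,
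\end{equation}
locally uniformly in $K$.

Let $\Theta=1$. The function $\Delta_*(t\omega,0)/t$ extends analytically to $t=0$, where it equals $\vartheta_K$. For small $t$, its minimum $\chi(t)$ over $\omega$ is therefore attained at a unique point $\omega(t)$, and both depend analytically on $t$. We have $\chi(0)=0$ and $\chi(t)\ge0$ for $t>0$. Lemma~\ref{lem:isolated} excludes $\chi\equiv0$, and this gives the bounds on $\chi$.

Rotate each sphere $|x|=t$, smoothly in $t$, so that the minimum lies at $\omega_0$. Then $\Delta_*(t\omega,0)/t-\chi(t)-\vartheta_K(\omega)$ vanishes to second order at $\omega_0$ and is $O(t)$ in $C^2(\Sph^2)$. This proves \eqref{eq:local}.

In both cases $k$ is an isolated zero. Finiteness now follows from Lemma~\ref{lem:isolated} and compactness.
\end{proof}

\begin{lemma}[The fermion multipliers]\label{lem:b}
Let $K\in\Omega_\gamma$ and $\lambda\notin(\lc,\ls]$. There are a finite set $Z\subset\T^3\setminus\{\rho\}$ and an integer $M$ such that, for all $j$ and all small $\delta>0$,
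\[
|1-\lambda b_j(\xi,\delta)|\ge c\,|\xi-\rho|^2\prod_{z\in Z}|\xi-z|^{2M}.
\]
Distances are taken on the torus.
\end{lemma}
\begin{proof}
If $\lambda\ne\lc$, the left side is bounded away from zero. If $\lambda=\lc$, monotonicity reduces the claim to $\delta=0$, where any zeros are maximum points of $b_j$.

Suppose $\tK\ne0$. Write
\[
b_j(\xi,0)=\int\frac{\sin^2u_j\,\eta(du)}{s+\sum_lr_l(1-\cos u_l)},\qquad r_l=2\cos\frac{\tK_l-\xi_l}2,\quad s=O(|\xi-\rho|^2).
\]
The integral is $C^1$ in $(s,r)$ up to $s=0$, with negative derivatives. Since $\partial r_l/\partial\xi_l=\sin k_l$ at $\rho$, the point $\rho$ is not critical. By Lemma~\ref{lem:isolated}, the zeros are finite in number and are points of analyticity. The \L ojasiewicz inequality gives the claim.

If $\tK=0$, the only maximum point is $\rho=0$. For small $\xi$, the denominator above exceeds its value at $\xi=0$ by
\[
\sum_l\bigl[\gamma(1-\cos\xi_l)+2(1-\cos(\xi_l/2))\cos u_l\bigr]\ge c|\xi|^2.
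\]
Hence $b_j(0,0)-b_j(\xi,0)\ge c'|\xi|^2$.
\end{proof}

\subsection{The admissible quasi-momenta}
\begin{lemma}[One-dimensional band edges]\label{lem:edges}
Let $0\le q_j\le k_j$, and put $A=\sqrt{a_j(q)-r_j(q)}$ and $B=\sqrt{a_j(q)+r_j(q)}$. Then
\[
B+\tau_jA\ge(2r_j^0)^{1/2},\qquad0\le r_j^0-r_j(q)\le9/8.
\]
\end{lemma}
\begin{proof}
Omit $j$, and put $y=k-q$ and $c=\cos q-\cos k$, so that $a=r^0-c$. The function $r$ increases on $[0,\tK]$. Taking $p=k+y$ in $r=\max_p[\cos p+\gamma\cos(\tK-q-p)]$ gives
\[
0\le r^0-r\le\cos k-\cos(k+y)\le\cos k-\cos2k\le9/8.
\]
Since $c+A^2=r^0-r$, it follows that
\[
c+\tfrac12A^2\le\sin k\sin y\le b:=2\sin k\sin(y/2).
\]
The first identity in \eqref{eq:identities} gives $(r^0)^2-\gamma^2=2r^0\cos k-1$ and
\[
r^2=(r^0)^2-2(r^0\cos k-1)(1-\cos y)-2r^0\sin k\sin y.
\]
Hence $A^2B^2=a^2-r^2=c^2+4((r^0)^2-\gamma^2)\sin^2(y/2)$. The second identity turns this into $(\tau AB)^2=\tau^2c^2+(1-\tau^2)b^2$. Since $\tau\le1$, convexity gives
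\[
\tau AB\ge\tau^2c+(1-\tau^2)b\ge c+\tfrac12(1-\tau^2)A^2.
\]
Thus $(B+\tau A)^2\ge A^2+B^2+2c=2r^0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:region}]
We already know that $\Omega_\gamma\subset\{\Theta\le1\}$. Suppose that $\Theta(K)\le1$ and that $\Delta(q,0)\le0$ for some $q\ne k$. We may take $q\ne k$ to be a minimum point. By \eqref{eq:interior} and Lemma~\ref{lem:isolated}, $0\le q_j\le\tK_j$. In fact $q_j\le k_j$. Otherwise, replacing $q_j$ by $k_j$ would decrease $s$ and $r_j$, and hence $\Delta$.

Define $A_j^*\ge0$ by
\[
\bigl((A_j^*)^2+2r_j(q)\bigr)^{1/2}+\tau_jA_j^*=(2r_j^0)^{1/2}.
\]
Then $A^*\ne0$, and $|A^*|^2\le s(q)$ by Lemma~\ref{lem:edges}. Therefore
\begin{equation}\label{eq:contra}
G(|A^*|^2,r(q))\ge G(s(q),r(q))\ge J(r^0).
\end{equation}
If $K$ is on the diagonal, this contradicts case (a) of Proposition~\ref{prop:green}. If $\gamma\ge13$, it contradicts case (b), because all $r_j^0$ and $r_j(q)$ lie in $[\gamma-1,\gamma+1]$ and $9/8\le9r_j^0/104$.

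Next suppose that such pairs $(K,q)$ converge to a pair whose first member is on the diagonal. By continuity and the diagonal case, the limit of $q$ is the corresponding point $k$. The six numbers $r_j^0,r_j(q)$ then have a common positive limit. So case (b) eventually applies and contradicts \eqref{eq:contra}. This proves the assertion about a neighbourhood of the diagonal. Along the diagonal, $\Theta=0$ at $\tK=0$ and $\Theta>1$ at $\tK=\pi\mathbf1$.

Finally let $\gamma\ge13$ and $\tK_j\le\pi-3/\gamma$. For $k_j>0$, \eqref{eq:identities} gives
\[
\tau_j^{-2}=1+\frac{\gamma\sin\tK_j}{\sin^3k_j}\ge3.9.
\]
By Lemma~\ref{lem:R}(b), $\Theta^2\le3\cdot1.11^2/3.9<1$.
\end{proof}

\section{Upper-threshold counting asymptotics}\label{sec:count}
Fix $K\in\Omega_\gamma$ and $\lambda\notin(\lc,\ls]$. Constants are independent of small $\delta>0$.

\subsection{Birman--Schwinger reduction}
Let $H_{12}=E_+-w+\lambda\Phi^*\Phi$. For $z=E_++\delta\le\zeta$, set $S(z)=\mu^{-1}-2\Psi(z-H_{12})^{-1}\Psi^*$. By parity, $\Phi(w+\delta)^{-1}\Phi^*$ is multiplication by $\operatorname{diag}(b_j)$. The resolvent formula therefore gives
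\begin{equation}\label{eq:S}
\langle S(z)\varphi,\varphi\rangle=\int\Delta(q,\delta)|\varphi(q)|^2
+\iint\frac{\varphi(p)\overline{\varphi(q)}}{w(p,q)+\delta}
-2\lambda\sum_j\int\frac{|(C_j\varphi)(\xi)|^2}{1-\lambda b_j(\xi,\delta)}.
\end{equation}
All integrals are with respect to $\eta$, and $C_j$ has kernel $\phi_j(\xi,p)/(w(p,\tK-\xi-p)+\delta)$.

We recall the counting argument of \cite[Section~4.8]{L}. The operator $S(z)$ is a compact perturbation of a strictly positive multiplier, and it is analytic in $z$. The map $\Psi$ is an isomorphism of $\ker(H-z)$ onto $\ker S(z)$. On the latter space, $S'(z)=2\Psi(z-H_{12})^{-2}\Psi^*$ is strictly positive. Thus $n_-(S(z))$ changes only at eigenvalues of $H$, where it drops by the multiplicity. Hence
\begin{equation}\label{eq:BS}
N(\delta)=n_-(S(E_++\delta))+O(1).
\end{equation}

\subsection{Singular part and negligible remainder}
Call a family of forms $\mathfrak r_\delta$ \emph{negligible} for a weight $a_\delta$ if, for every $\epsilon>0$, the bound $|\mathfrak r_\delta[\varphi]|\le\epsilon\int a_\delta|\varphi|^2$ holds on a subspace whose codimension is bounded in $\delta$. This is the case if, up to an operator of bounded rank, the kernel divided by $\sqrt{a_\delta(p)a_\delta(q)}$ has bounded Hilbert--Schmidt norm.

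We use the coordinates of Lemma~\ref{lem:Delta} in a small ball $|x|<b$, and normalize Haar measure so that it equals $dx$ there. Let
\[
\mathfrak k_\delta[\varphi]=\frac1{2\pi^2}\iint_{|x|,|y|<b}\frac{\varphi(y)\overline{\varphi(x)}}{Q(x,y)+\delta}\,dx\,dy.
\]
Up to a positive constant factor, \eqref{eq:S} equals
\begin{equation}\label{eq:decomp}
\int\Delta_*(\cdot,\delta)|\varphi|^2+\mathfrak k_\delta[\varphi]+\mathfrak e_\delta[\varphi]-\mathfrak f_\delta[\varphi].
\end{equation}
Here $\mathfrak k_\delta+\mathfrak e_\delta$ has kernel $[2\pi^2(w+\delta)]^{-1}$, and $\mathfrak f_\delta$ comes from the last term of \eqref{eq:S}.

\begin{lemma}\label{lem:negligible}
The forms $\mathfrak e_\delta$, $\delta\ge0$, and $\mathfrak f_\delta$, $\delta>0$, are negligible for the weight $a(q)=|q-k|^{1/2}\Delta_*(q,0)$.
\end{lemma}
\begin{proof}
By \eqref{eq:local} and \eqref{eq:weight}, $\int_{\Sph^2}\Delta_*(t\omega,0)^{-1}d\omega\le C|\log t|/t$. Hence
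\begin{equation}\label{eq:integrable}
\frac1{|q-k|\,a(q)}\quad\text{is integrable near }k.
\end{equation}
By \eqref{eq:Q}, the kernel $e_\delta$ of $\mathfrak e_\delta$ satisfies
\[
|e_\delta(p,q)|^2\le\frac C{(|p-k|+|q-k|)^2}\le\frac C{|p-k|\,|q-k|}.
\]
Since $\phi_j(\rho,k)=0$, we also have $|C_j(\xi,p)|\le C/(|\xi-\rho|+|p-k|)$. Therefore
\[
\int\frac{|C_j(\xi,p)|^2}{|\xi-\rho|^2}\,\eta(d\xi)\le\frac C{|p-k|}.
\]
Suppose first that $k$ is the only zero of $\Delta(\cdot,0)$ and that $Z=\varnothing$ in Lemma~\ref{lem:b}. Then these estimates bound the Hilbert--Schmidt norms of $a^{-1/2}e_\delta a^{-1/2}$ and $|1-\lambda b_j|^{-1/2}C_ja^{-1/2}$, which proves the lemma.

In general there are finitely many further zeros. At each of them the relevant channel function is bounded below by a multiple of the $2M$th power of the distance, for some $M$. This follows from Lemma~\ref{lem:b} and, for $\Delta$, from the \L ojasiewicz inequality. When one variable is near such a zero, $w$ is bounded away from zero. The kernels are then smooth in that variable, uniformly in $\delta$ and in the other variable. They are jointly smooth when both variables are near such zeros.

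In each variable in turn, subtract the Taylor polynomials of degree less than $M$ at these zeros, multiplied by cutoffs. This changes the operators by bounded rank. The new kernels satisfy the previous bounds, with an additional factor of order $M$ in each variable at each further zero. These factors cancel the additional singularities of the weights, so the Hilbert--Schmidt bounds hold again.
\end{proof}

\begin{proposition}[Homogeneous reduction]\label{prop:reduction}
Fix a small $b>0$ and $0<\epsilon<1$. Put $\mathcal A=\{\sqrt\delta/b<|x|<b\}$ and
\[
\mathfrak h_\delta^\pm[\varphi]=(1\pm\epsilon)\int_{\mathcal A}\Delta_*(x,\delta)|\varphi|^2dx+\mathfrak k_0[\varphi],\qquad\varphi\in L^2(\mathcal A).
\]
Then $n_-(\mathfrak h^+_\delta)-C\le N(\delta)\le n_-(\mathfrak h^-_\delta)+C$, with $C=C(b,\epsilon)$.
\end{proposition}
\begin{proof}
We have $a\le C\Delta_*(\cdot,\delta)$. In view of \eqref{eq:BS} and Lemma~\ref{lem:negligible}, it suffices to show that $\mathfrak k_\delta[\varphi]-\mathfrak k_0[\mathbf1_{\mathcal A}\varphi]$ is negligible for $\Delta_*(\cdot,\delta)$.

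Rescale $x$ and $y$ by $\sqrt\delta$, and let $t,t'$ be the new radii. The powers of $\delta$ cancel in the weighted Hilbert--Schmidt norm. By \eqref{eq:local},
\[
\int_{\Sph^2}\frac{\sqrt\delta\,d\omega}{\Delta_*(\sqrt\delta\,t\omega,\delta)}\le C\,\frac{\log(2+t)}{1+t}.
\]
The squared kernel difference is $O((t^2+t'^2)^{-4})$ if $t,t'>1/b$, and $O((1+t^2+t'^2)^{-2})$ otherwise. On the respective regions, both are integrable against $tt'\log(2+t)\log(2+t')\,dt\,dt'$.
\end{proof}

\subsection{The logarithmic model}
Let $\vartheta$ be positive and continuous on $\Sph^2$, and put $f(t,\omega)=e^{2t}\varphi(e^t\omega)$. The form
\begin{equation}\label{eq:hom}
\int|x|\,\vartheta(x/|x|)|\varphi|^2dx+\frac1{2\pi^2}\iint\frac{\varphi(y)\overline{\varphi(x)}}{Q(x,y)}\,dx\,dy
\end{equation}
becomes multiplication by $\vartheta$ plus convolution in $t$ with
\[
\cK(u;\omega,\nu)=\frac1{4\pi^2(\cosh u+D\omega\cdot\nu)}.
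\]
The Fourier transform $\int e^{-isu}\cK\,du$ is \eqref{eq:symbol}. Let $\cN(\vartheta,L)$ be the negative index of \eqref{eq:hom} on an annulus of logarithmic width $L$. Write $n(\vartheta,s)=n_-(\vartheta+\widehat\cK(s))$. We need the periodization argument of \cite{So,L} with explicit dependence on $\vartheta$.

\begin{lemma}[Periodization]\label{lem:period}
There is $C=C(D)$ such that, for $L\ge1$ and $0<\epsilon<1$,
\[
\sum_{j\in\Z}n\Bigl((1+\epsilon)\vartheta,\frac{2\pi j}L\Bigr)-\frac C\epsilon\int\frac{d\omega}\vartheta
\le\cN(\vartheta,L)\le
\sum_{j\in\Z}n\Bigl((1-\epsilon)\vartheta,\frac{2\pi j}L\Bigr)+\frac C\epsilon\int\frac{d\omega}\vartheta.
\]
\end{lemma}
\begin{proof}
On $(0,L)$, the kernel $\sum_j\cK(t-t'+jL)$ defines an operator unitarily equivalent to $\bigoplus_j\widehat\cK(2\pi j/L)$. It suffices to show that the terms with $j\ne0$, multiplied on both sides by $\vartheta^{-1/2}$, have total trace norm at most $C\int\vartheta^{-1}$. Expand
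\[
4\pi^2\cK(u;\omega,\nu)=\sum_{m\ge0}(-1)^m(D\omega\cdot\nu)^m(\cosh u)^{-m-1}.
\]
The kernel $(D\omega\cdot\nu)^m$ is positive semidefinite, so its weighted trace norm is at most $\|D\|^m\int\vartheta^{-1}$.

After reflecting one variable in $(0,L)$, the radial factor is a compression of the kernel $[\cosh(u+u'+(|j|-1)L)]^{-m-1}$ on $u,u'>0$. This kernel and its first two derivatives are $O((m+1)^2e^{-u-u'-|j|})$. Summing over unit squares bounds its trace norm by $C(m+1)^2e^{-|j|}$. Since $\|D\|<1$, the sum over $m$ and $j$ converges.
\end{proof}

Suppose $\Theta<1$. The compact operator $\widehat\cK(s)$ is analytic for $|\operatorname{Im}s|<1$ and tends to zero as $s\to\pm\infty$. By the analytic Fredholm theorem, for each $c>0$ the operator $c\vartheta_K+\widehat\cK(s)$ is invertible for all but finitely many real $s$. At the points of invertibility, $n(c\vartheta_K,s)$ is locally constant in $(c,s)$. It is also bounded and compactly supported in $s$, locally uniformly in $c$. Thus it is Riemann integrable, and its integral is continuous in $c$. Lemma~\ref{lem:period} gives
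\begin{equation}\label{eq:szego}
\lim_{L\to\infty}\frac{\cN(c\vartheta_K,L)}L=\frac1{2\pi}\int n(c\vartheta_K,s)\,ds.
\end{equation}

\begin{lemma}[Comparison with the symmetric point]\label{lem:mehler}
If $\Theta(K)<1$, then $\cU(K)\ge\cU(\pi\mathbf1)$.
\end{lemma}
\begin{proof}
In \eqref{eq:hom} with $\vartheta=\vartheta_K$, put $X=Wx$ and write $Q^{-1}=\int_0^\infty e^{-tQ}dt$. By Mehler's formula, the form is a positive multiple of
\[
\int(|X|+W^{-1}\ell\cdot X)|\varphi|^2dX+\sum_{m\in\mathbb N_0^3}\ \prod_j(-d_j)^{m_j}\,P_m[\varphi].
\]
Here
\[
P_m[\varphi]=\frac1{2\pi^2\,2^{|m|}m!}\int_0^\infty\Bigl|\int e^{-t|X|^2}H_m(\sqrt tX)\varphi\,dX\Bigr|^2dt\ge0,
\]
with $H_m$ a product of Hermite polynomials. The series converges absolutely for $\varphi$ supported in an annulus, as one sees by replacing $D$ by $-D$.

On odd functions the term containing $\ell$ vanishes, and only odd $|m|$ contribute. On such functions the form therefore decreases in each $d_j$. At $K=\pi\mathbf1$ we have $\ell=0$, the even sector is nonnegative, and each $d_j$ takes its least value $\gamma/(1+\gamma)$. Annuli in $x$ and in $X$ are comparable up to a bounded change of $L$. The claim now follows from \eqref{eq:szego}.
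\end{proof}

\subsection{Degenerate angular weights}
\begin{proposition}\label{prop:angular}
Let $\frac12I<D<I$, $\omega_0\in\Sph^2$ and $\theta=\arccos|D\omega_0|$. Suppose that
\[
\vartheta(\omega)\asymp|\omega-\omega_0|^2+e^{-\Lambda}
\]
with fixed constants, where $\Lambda\ge1$. For each small $\beta>0$ there are $s_0,C$ such that, for all large $\Lambda$:
\begin{enumerate}[(a)]
\item $n(\vartheta,s)\le C$ for all $s$, and $n(\vartheta,s)\le1$ for $|s|\ge s_0$;
\item $n(\vartheta,s)=0$ for $|s|\ge(\log\Lambda)/(2\theta-4\beta)$;
\item $n(\vartheta,s)=1$ for $s_0\le|s|\le(\log\Lambda)/(2\theta+4\beta)$.
\end{enumerate}
This is uniform in $\omega_0$ and locally uniform in $D$.
\end{proposition}
\begin{proof}
Write $\kappa(\omega,\nu)=\widehat\cK(s;\omega,\nu)$. By \eqref{eq:symbol}, $\kappa\asymp e^{-\alpha|s|}$. The first two derivatives of $\kappa$ with respect to $D\omega\cdot\nu$ are $O((1+s^2)e^{-\alpha|s|})$. For $\omega,\nu$ in the unit ball, $\alpha$ stays away from $0$ and $\pi$, and $\alpha(\omega,\omega_0)\ge\theta$. Hence
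\[
\kappa(\omega,\nu)=\kappa(\omega_0,\omega_0)+\kappa_1(\omega)+\kappa_1(\nu)+\kappa_2(\omega,\nu),
\]
where $\kappa_1(\omega)=\kappa(\omega,\omega_0)-\kappa(\omega_0,\omega_0)$ and
\[
|\kappa_1(\omega)|\le C(1+s^2)e^{-\theta|s|}|\omega-\omega_0|,\qquad
|\kappa_2(\omega,\nu)|\le Ce^{-c|s|}|\omega-\omega_0||\nu-\omega_0|.
\]

On functions with $\int g=0$, only $\kappa_2$ contributes. The Hilbert--Schmidt norm of $\vartheta^{-1/2}\kappa_2\vartheta^{-1/2}$ is at most $Ce^{-c|s|}$. This proves (a).

If $\int\vartheta|g|^2=1$, then $|\int g|^2\le\int\vartheta^{-1}\le C\Lambda$ and $\int|\omega-\omega_0||g|\le C$. Since $\kappa(\omega_0,\omega_0)>0$,
\[
\langle(\vartheta+\widehat\cK(s))g,g\rangle\ge1-C\sqrt\Lambda\,(1+s^2)e^{-\theta|s|}-Ce^{-c|s|}.
\]
This proves (b).

For (c), the hypothesis $D>\frac12I$ gives
\[
2\theta<\frac{2\pi}3<\alpha(\omega_0,\omega_0).
\]
Choose caps $U_0$ about $\omega_0$ and $U_1$ about $-D\omega_0/|D\omega_0|$ such that $\alpha\ge2\theta+5\beta$ on $U_0\times U_0$ and $\alpha\le\theta+\beta$ on $U_0\times U_1$. Let $g_0$ and $g_1$ be the probability densities proportional to $\mathbf1_{U_0}/\vartheta$ and $\mathbf1_{U_1}$. Then $\int\vartheta g_0^2\le C/\Lambda$. For $g=g_1-e^{(\theta+2\beta)|s|}g_0$ we obtain
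\[
\langle(\vartheta+\widehat\cK(s))g,g\rangle\le C+\frac C\Lambda e^{(2\theta+4\beta)|s|}+Ce^{-\beta|s|}-ce^{\beta|s|}.
\]
This is negative in the range of (c) if $s_0$ is large.
\end{proof}

\subsection{Equal masses}
\begin{proposition}\label{prop:equal}
If $D=\frac12I$, then $\widehat\cK(s)\ge-\frac34(1-e\cdot\omega)$ for all real $s$ and all vectors $e$ with $|e|\le1$.
\end{proposition}
\begin{proof}
By convexity we may take $|e|=1$. Put $t=e\cdot\omega$ and $\sigma=\pi|s|/3$, and normalize $\int(1-t)|g|^2d\omega=1$. The kernel is $f(\omega\cdot\nu)$, where
\[
f(t)=\sum_{j\ge0}(-1)^jc_j(s)t^j,\qquad c_j(s)=\frac{2^{-j}}{4\pi^2}\int\frac{e^{-isu}\,du}{(\cosh u)^{j+1}}.
\]
Since $1/\cosh u$ is positive definite, $0\le c_j(s)\le c_j(0)$.

Split the measure $g\,d\omega$ into a point mass of size $\int g$ at $e$ and a measure of total mass zero. Complete the square in $\int g$, and discard the even powers in the remaining form. This gives
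\begin{equation}\label{eq:equal}
-\langle\widehat\cK(s)g,g\rangle\le\frac{|\int(f(t)-f(1))g\,d\omega|^2}{f(1)}
+\sum_{j\text{ odd}}c_j(s)\Bigl|\int(\omega^{\otimes j}-e^{\otimes j})g\,d\omega\Bigr|^2.
\end{equation}

\emph{The first term.} The function $f$ is a positive multiple of ${}_2F_1(1+is,1-is;\frac32;\frac12-\frac t4)$. This series has positive coefficients, so $f$ is decreasing and convex. Hence $0\le f(t)-f(1)\le\frac12(1-t)(f(-1)-f(1))$. By \eqref{eq:symbol},
\[
f(1)=\frac{\sinh\sigma}{\pi\sqrt3\sinh3\sigma},\qquad\frac{f(-1)}{f(1)}=2\cosh\sigma,\qquad
\int_{-1}^1f\,dt=\frac{\cosh2\sigma-\cosh\sigma}{3\sigma\sinh3\sigma}.
\]
By Cauchy--Schwarz, the first term in \eqref{eq:equal} is at most
\[
\pi(2\cosh\sigma-1)\int_{-1}^1(f(t)-f(1))\,dt=\frac{\pi\tanh(\sigma/2)}{3\sigma}-\frac{2/\sqrt3}{2\cosh\sigma+1}.
\]

\emph{The term $j=1$.} The matrix $\int(\omega-e)(\omega-e)^T(1-t)^{-1}d\omega$ has eigenvalues $4\pi,2\pi,2\pi$. So this term is at most
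\[
4\pi c_1(s)=\frac1\pi\,\frac{3\sigma/2}{\sinh(3\sigma/2)}\le\frac{3/\pi}{2\cosh\sigma+1}.
\]
Since $3/\pi<2/\sqrt3$, the two contributions so far total at most $\pi/6$.

\emph{The terms $j\ge3$.} For odd $j\ge3$,
\[
\int\frac{|\omega^{\otimes j}-e^{\otimes j}|^2}{1-t}\,d\omega=4\pi\int_{-1}^1\frac{1-t^j}{1-t}\,dt\le\frac{4\pi(j+5)}3.
\]
Also $c_3(0)=1/(24\pi^2)$ and $c_{j+2}(0)\le c_j(0)/4$. These terms therefore total at most $52/(81\pi)$. Finally, $\pi/6+52/(81\pi)<3/4$.
\end{proof}

\subsection{Completion of the proofs}
\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)--(iv)]
\emph{The logarithmic law.} Let $\Theta<1$. On $\mathcal A$, \eqref{eq:local} gives $\Delta_*(x,\delta)=(1+O(b))|x|\vartheta_K$. The logarithmic width of $\mathcal A$ is $\frac12|\log\delta|+O(1)$. Apply Proposition~\ref{prop:reduction} and \eqref{eq:szego}, and then let $b,\epsilon\downarrow0$. This gives the asymptotics in (ii). The inequality in (ii) is Lemma~\ref{lem:mehler}.

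\smallskip
\emph{The case $\Theta=1$, $\gamma>1$.} Here $D>\frac12I$ by Lemma~\ref{lem:geometry}. Formula \eqref{eq:blowup} follows from \eqref{eq:weight} and Proposition~\ref{prop:angular}, with $\Lambda=|\log(1-\Theta(K'))|$.

To prove \eqref{eq:newlaw}, fix $0<\beta<1/4$. By \eqref{eq:local},
\begin{align*}
\Delta_*(x,\delta)&\ge c|x|\,(|\omega-\omega_0|^2+\delta)&&\text{on }\mathcal A,\\
\Delta_*(x,\delta)&\le C|x|\,(|\omega-\omega_0|^2+\delta^\beta)&&\text{for }\delta^{1/2-\beta}<|x|<\delta^\beta.
\end{align*}
Both angular weights satisfy the hypothesis of Proposition~\ref{prop:angular}, with $\Lambda\asymp|\log\delta|$. For either of them, and for $L\asymp|\log\delta|$, that proposition and Lemma~\ref{lem:period} give
\[
\cN(\vartheta,L)=(1+o(1))\frac{L\log\Lambda}{2\pi\theta}+O(\Lambda)=(1+o(1))\frac{L\log|\log\delta|}{2\pi\theta}.
\]
Use Proposition~\ref{prop:reduction} with $\epsilon=\frac12$. For the upper bound, $L=\frac12|\log\delta|+O(1)$. For the lower bound, restrict to the smaller annulus, for which $L=(\frac12-2\beta)|\log\delta|$. Letting $\beta\downarrow0$ proves \eqref{eq:newlaw}.

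\smallskip
\emph{Finiteness.} The first two terms of \eqref{eq:S} form the operator $\mu^{-1}-2\Psi(w+\delta)^{-1}\Psi^*$, which increases with $\delta$. Since $1/w\in L^2((\T^3)^2)$, it converges in norm as $\delta\downarrow0$. Thus \eqref{eq:decomp} is at least
\[
\int\Delta_*(\cdot,0)|\varphi|^2+\mathfrak k_0[\varphi]+\mathfrak e_0[\varphi]-\mathfrak f_\delta[\varphi].
\]
By \eqref{eq:BS} and Lemma~\ref{lem:negligible}, $N$ is bounded provided that, for some small $b$ and some $c>0$,
\begin{equation}\label{eq:coercive}
\int_{|x|<b}\Delta_*(x,0)|\varphi|^2+\mathfrak k_0[\varphi]\ge c\int_{|x|<b}|x|^{1/2}\Delta_*(x,0)|\varphi|^2.
\end{equation}

If $\gamma=1$, then $\vartheta_K=\frac{\sqrt3}2(1-e\cdot\omega)$ with $|e|=\Theta\le1$. Proposition~\ref{prop:equal} gives $\mathfrak k_0[\varphi]\ge-\frac{\sqrt3}2\int_{|x|<b}|x|\vartheta_K|\varphi|^2$. By \eqref{eq:local}, $\Delta_*(x,0)\ge(1-Cb)|x|\vartheta_K$. Hence \eqref{eq:coercive} holds, and (iv) follows.

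Finally suppose that $\Theta<1$ and $\cU(K)=0$. Then $\vartheta_K+\widehat\cK(s)\ge0$ for all real $s$. Its inverse is meromorphic, has finitely many real poles, and is bounded near $\pm\infty$. Consequently
\[
\vartheta_K+\widehat\cK(s)\ge c|\Pi(s)|^2,\qquad\Pi(s)=\prod_l\frac{s-s_l}{s+i},
\]
for a finite list of real numbers $s_l$, with repetitions. If $\varphi$ is supported in the unit ball, then $f=e^{2t}\varphi(e^t\omega)$ is supported in $t<0$. So $\Pi\hat f$ belongs to the Hardy space of the upper half-plane. Its $L^2$ norm on $\R$ dominates its norm on $\R+i/4$, where $|\Pi|$ is bounded below. Hence \eqref{eq:hom} is at least
\[
c\int e^{t/2}|f|^2\,dt\,d\omega=c\int|x|^{3/2}|\varphi|^2dx.
\]
Since $\Delta_*(x,0)=|x|\vartheta_K+O(|x|^2)$, this gives \eqref{eq:coercive} for small $b$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mass}]
Move along the diagonal from $\pi\mathbf1$ to the first point $K_*$ with $\Theta(K_*)=1$. By Theorem~\ref{thm:region}, $K_*\in\Omega_\gamma$. The part of a small neighbourhood of $K_*$ on which $\Theta<1$ is a nonempty open subset of $\Omega_\gamma$. For $\gamma>1$ we have $\cU>0$ there, by \eqref{eq:blowup}. Inverting the two counting laws gives (a). Part (b) follows from Theorem~\ref{thm:main}(i) and (iv).

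By \cite[Section~4.7]{L}, $\cU(\pi\mathbf1)>0$ exactly when $\gamma>\gamma_*$. Since $\gamma_*>13$, part (c) follows from Theorems~\ref{thm:main} and~\ref{thm:region}.
\end{proof}

\section{Concluding remarks}
Theorem~\ref{thm:main}(ii) also settles the borderline case $\gamma=\gamma_*$, $K=\pi\mathbf1$: there is no accumulation at $E_+$. The spectral reflection of \cite[Section~4.11]{L} carries all the results to attractive interactions at the lower edge.

Two questions are left open. We have not treated $\gamma<1$, where the free maximum can degenerate and the $d_j$ can be negative. For $1\le\gamma<13$, we have proved $\Omega_\gamma=\{\Theta\le1\}$ only near the diagonal and its reflections. Elsewhere Theorem~\ref{thm:main} still applies, with $\Omega_\gamma$ given by its definition.

\appendix
\section{Technical lemmas on the lattice Green function}\label{app}
Call $r\in(0,\infty)^3$ \emph{balanced} if $\max_jr_j\le\frac76\min_jr_j$. The functions $R_j$ are homogeneous of degree zero. We work with the index $1$; the other indices follow by permutation. Apart from Watson's integral and one value of $I_1/I_0$, all decimals below are values of elementary functions.

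\subsection{The functions $R_j$}
Normalize $r_1=1$ and put $\sigma=r_2+r_3$. Let $\varrho(x)$ be $2\pi\sqrt{r_2r_3}$ times the probability density of $r_2(1-\cos u_2)+r_3(1-\cos u_3)$. It is supported in $[0,2\sigma]$ and symmetric about $\sigma$. The convolution of two arcsine densities is a complete elliptic integral. With $\kappa=x(2\sigma-x)/(4r_2r_3)$, Gauss's formula gives
\[
\frac1{\varrho(x)}=\begin{cases}\operatorname{AGM}(1,\sqrt{1-\kappa}),&\kappa<1,\\
\operatorname{AGM}(\sqrt\kappa,\sqrt{\kappa-1}),&\kappa>1.\end{cases}
\]
Let $\Gamma=\max(r_2/r_3,r_3/r_2)$. In the first case $\sqrt{1-\kappa}\le|1-x/\sigma|$, and in the second $\sqrt\kappa+\sqrt{\kappa-1}\le\sqrt\Gamma$. The AGM lies between the geometric and arithmetic means. Hence $\varrho\ge1$ on $(0,2\sigma)$ if $\Gamma\le2$. For balanced $r$ we have $12/7\le\sigma\le7/3$ and
\begin{equation}\label{eq:rho}
\begin{aligned}
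\varrho(x)&\ge1+x/(2\sigma),&&0<x\le\sigma,\\
\varrho(x)&\le(1-7x/12)^{-1/2}\le1+0.55x,&&0<x\le1.
\end{aligned}
\end{equation}
The excess mass $M=\int_0^{2\sigma}(\varrho-1)\,dx=2\pi\sqrt{r_2r_3}-2\sigma$ satisfies
\begin{equation}\label{eq:mass}
M/\sigma\ge1.13,\ 1.05,\ 0.96\qquad\text{for }\Gamma\le7/6,\ 1.6,\ 2,\text{ respectively.}
\end{equation}
Put
\[
y(x)=\sqrt{\frac x{x+2}},\qquad y'(x)=x^{-1/2}(x+2)^{-3/2},\qquad v(x)=\frac2x\,y'(x).
\]
Both $y'$ and $v$ are decreasing and convex. Integration over $u_1$ gives $R_1(r)=\int\varrho\,y'\,dx$.

\begin{lemma}\label{lem:R}
\leavevmode
\begin{enumerate}[(a)]
\item $R_1(r)>1$ if $r$ is balanced, or if $r_2,r_3\in[r_1,2r_1]$.
\item For balanced $r$, the numbers $\beta_i=-\partial\log R_1/\partial\log r_i$ satisfy $\beta_1\le0.15$ and $\beta_2,\beta_3\le0.11$. Their positive parts have sum at most $0.26$, and $R_1(r)\le1.11$.
\end{enumerate}
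\end{lemma}
\begin{proof}
(a) If $M\ge c\sigma$, Jensen's inequality gives
\[
R_1\ge y(2\sigma)+My'(\sigma)\ge\sqrt{\frac\sigma{\sigma+1}}+\frac{c\sqrt\sigma}{(\sigma+2)^{3/2}}.
\]
The right side increases in $\sigma$ as long as $\sigma+2\ge2c(\sigma-1)$. For balanced $r$ take $c=1.13$. For $r_2,r_3\in[1,2]$, take $c=1.05$ if $\sigma\le2.6$ and $c=0.96$ otherwise. At $(\sigma,c)=(12/7,1.13)$, $(2,1.05)$ and $(2.6,0.96)$, the right side exceeds $1.001$.

(b) Let $p(t)=e^{-t}I_0(t)$, so that $J(r)=\int_0^\infty\prod_jp(r_jt)\,dt$. Differentiating the definition of $R_1$ shows that, for $i=2,3$, the number $\beta_i+\frac12$ is an average of values of
\[
\psi(t)=-tp'(t)/p(t)=t\bigl(1-I_1(t)/I_0(t)\bigr).
\]
Bessel's equation gives $\psi'=1-2\psi+\psi^2/t$. Put $t_1=0.61^2/0.22$. At the level $0.61$, we have $\psi'>0$ for $t<t_1$ and $\psi'<0$ for $t>t_1$. Since $\psi(t_1)=0.6088\ldots$, it follows that $\psi<0.61$ everywhere. Thus $\beta_2,\beta_3\le0.11$.

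Differentiation in $r_1$ gives
\[
2R_1\beta_1=\int\varrho\,(1-3y^2)y'\,dx=\frac{\sqrt\sigma}{(\sigma+1)^{3/2}}-\int_0^{2\sigma}(\varrho-1)g\,dx,\qquad
g(x)=\frac{2(x-1)}{\sqrt x\,(x+2)^{5/2}}.
\]
The first term is at most $0.2928$. By \eqref{eq:rho}, the contribution of $[0,1]$ is at most
\[
0.55\int_0^1x(1-3y^2)y'\,dx=1.1\,\bigl(y^3+2y-2\operatorname{artanh}y\bigr)\big|_{y=1/\sqrt3}<0.0333.
\]
On $(1,\infty)$ the function $g$ is positive and unimodal, and it exceeds $0.029$ at $12/7$ and at $14/3$. So $[\sigma,2\sigma]$ contributes at most $-0.029M/2<-0.028$. Hence $2R_1\beta_1<0.3$, and $\beta_1\le0.15$ by (a).

By homogeneity $\sum_i\beta_i=0$, so at most two of the $\beta_i$ are positive. This gives the bound $0.26$. Watson's value $J(\mathbf1)=0.50546\ldots$ \cite{Wa} gives $R_1(\mathbf1)=2\pi J(\mathbf1)/3<1.059$. Integrating along a segment in the variables $\log r_i$, we obtain $R_1(r)\le1.059\,(7/6)^{0.26}<1.11$.
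\end{proof}

\subsection{The effect of a positive energy}
Still with $r_1=1$, put $m=y(s)$ for $s>0$, and define
\begin{equation}\label{eq:Rtilde}
\tR_1(s,r)=\frac{\int\varrho(x)\,y'(x+s)\,dx}{m\int\varrho(x)\,(y'+v)(x+s)\,dx}.
\end{equation}
Extend $\tR_1$ to be homogeneous of degree zero in $(s,r)$.

\begin{lemma}\label{lem:Rtilde}
Let $r$ be balanced, with $r_1=1$. Then $\tR_1(s,r)<R_1(r)$ for every $s>0$. If $s\le0.05$, then
\begin{equation}\label{eq:gain}
\log\frac{R_1(r)}{\tR_1(s,r)}\ge\frac{m(0.37-0.86m)}{1-0.7m}.
\end{equation}
\end{lemma}
\begin{proof}
Put $n_s=\int_0^\infty(\varrho(x)-1)y'(x+s)\,dx$ and $V=\int_0^\infty(\varrho(x)-1)v(x+s)\,dx$. Then $n_0=R_1-1\in(0,0.11]$, and
\begin{equation}\label{eq:fraction}
\tR_1=\frac{1-m+n_s}{1-m+m(n_s+V)}.
\end{equation}
The function $\varrho-1$ changes sign once, from plus to minus, at $2\sigma$. The ratio $y'(x+s)/y'(x)<1$ increases in $x$, and $v(x+s)/y'(x+s)=2/(x+s)$ decreases. Comparing each ratio with its value at $2\sigma$ gives
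\[
n_s<n_0,\qquad V\ge\frac{2n_s}{2\sigma+s}.
\]
If $n_s\ge0$, then $\tR_1\le1+n_s<R_1$. If $n_s<0$ and $m(1+2/(2\sigma+s))\le1$, then $m(n_s+V)\ge n_s$, so $\tR_1\le1$. In the remaining case $m(y'+v)\ge y'$ at $x+s$ for all $x\le2\sigma$, so $\tR_1\le1$ by \eqref{eq:Rtilde}. This proves the first assertion.

Now let $s\le0.05$, so that $m<0.16$. We have
\[
\int_0^\infty xv(x+s)\,dx=2\,\frac{1-m}{1+m}\ge2-4m,\qquad\int_\sigma^\infty xv(x+s)\,dx\le2-2y(\sigma).
\]
By \eqref{eq:rho} and \eqref{eq:mass}, the function $\varrho-1-\frac x{2\sigma}\mathbf1_{[0,\sigma]}$ is nonnegative on $[0,2\sigma]$. Its mass is $M-\sigma/4\ge0.88\sigma$, and its mean is $\sigma+\sigma^2/(12M-3\sigma)\le1.1\sigma$. Also $s\le0.03\sigma$ and $\int_{2\sigma}^\infty v\le1/(4\sigma(\sigma+1))$. Jensen's inequality yields
\[
V\ge\frac{y(\sigma)-2m}\sigma+0.88\,\sigma v(1.13\sigma)-\frac1{4\sigma(\sigma+1)}.
\]
The first two terms decrease on $[12/7,7/3]$. They are therefore at least $0.314-0.86m$ and $0.096$. The ratio of the subtracted term to the second term also decreases, and is less than $0.38$ at $12/7$. Thus $V\ge V_*:=0.37-0.86m>0$.

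Since $V>0$, the fraction \eqref{eq:fraction} increases with $n_s$. Replace $n_s$ by $n_0$ and use $1-m+n_0\le R_1(1-m+mn_0)$. This gives
\[
\frac{R_1}{\tR_1}\ge1+\frac{mV_*}{1-0.89m}.
\]
The inequality $\log(1+z)\ge z/(1+z/2)$ now proves \eqref{eq:gain}.
\end{proof}

\subsection{From the local condition to the global one}
\begin{proposition}\label{prop:green}
Let $r^0\in(0,\infty)^3$ and $\tau\in[0,1]^3$ satisfy $\sum_j\tau_j^2R_j(r^0)^2\le1$. For $A\in[0,\infty)^3$ put
\[
B_j=(2r_j^0)^{1/2}-\tau_jA_j,\qquad r_j[A]=\tfrac12(B_j^2-A_j^2),\qquad F(A)=G(|A|^2,r[A]).
\]
Let $A^*\ne0$ be a point at which $A_j<B_j$ for all $j$. Then $F(A^*)<J(r^0)$ in each of the following cases:
\begin{enumerate}[(a)]
\item $r^0$ and $\tau$ are multiples of $\mathbf1$;
\item the six numbers $r_j^0,r_j[A^*]$ lie in an interval $[c,7c/6]$, and $r_j[A^*]\ge\frac{95}{104}r_j^0$ for all $j$.
\end{enumerate}
\end{proposition}
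\begin{proof}
We have $F=\int E^{-1}\,d\eta$, where
\[
E(u)=\sum_j\bigl[A_j^2\cos^2(u_j/2)+B_j^2\sin^2(u_j/2)\bigr].
\]
Write $s=|A|^2>0$ and $r=r[A]$, and rescale so that $r_1=1$. Integration over $u_1$ shows that
\[
\frac{\int\sin^2(u_1/2)E^{-2}\,d\eta}{\int\cos^2(u_1/2)E^{-2}\,d\eta}=m\tR_1(s,r).
\]
Thus $\partial_1F\ge0$ means $A_1\le\tau_1B_1m\tR_1$. Since $B_1^2\le s+2$, we have $B_1m\le|A|$. For every $j$, therefore,
\begin{equation}\label{eq:critical}
\partial_jF(A)\ge0\ \text{ or }\ A_j=0\quad\Longrightarrow\quad A_j\le\tau_j\tR_j(s,r)\,|A|.
\end{equation}
Suppose that $F(A^*)\ge F(0)=J(r^0)$. In each case we find $A\ne0$ such that, for every $j$, \eqref{eq:critical} applies and $\tR_j(s,r)<R_j(r^0)$. Squaring and summing then contradicts the hypothesis on $\tau$.

\smallskip
(a) Write $E^{-1}=\int_0^\infty e^{-tE}dt$, so that the integral over $u$ factorizes. H\"older's inequality gives $F(A^*)^3\le\prod_jF(A_j^*\mathbf1)$. Hence $F(A_j^*\mathbf1)\ge F(0)$ for some $j$ with $A_j^*>0$. Let $A\ne0$ maximize $F$ on the segment from $0$ to $A_j^*\mathbf1$. By symmetry all partial derivatives of $F$ at $A$ are nonnegative. Since $r$ is a multiple of $\mathbf1$, Lemma~\ref{lem:Rtilde} gives $\tR_i(s,r)<R_i(r)=R_i(r^0)$ for all $i$.

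\smallskip
(b) Let $A\ne0$ maximize $F$ on the box $\prod_j[0,A_j^*]$. Then \eqref{eq:critical} applies for all $j$, and $r_j[A^*]\le r_j\le r_j^0$. It suffices to prove $\tR_1(s,r)<R_1(r^0)$, with $r_1=1$. We have
\[
\tau_jA_j(2r_j^0)^{1/2}\le r_j^0-r_j\le\tfrac9{104}r_j^0,\qquad r_j^0\le\tfrac76.
\]
Since $\tR_j\le1.11$, multiplying \eqref{eq:critical} by $A_j$ and summing gives
\[
|A|\le1.11\sum_j\tau_jA_j\le1.11\cdot\tfrac{27}{104}\sqrt{7/12}.
\]
Thus $s<0.05$, and \eqref{eq:gain} is available.

Put $h_j=\log(r_j^0/r_j)\in[0,\log\frac{104}{95}]$. Then
\[
h_j=2\log\Bigl(1+\frac{\tau_jA_j}{B_j}\Bigr)+\log\Bigl(1+\frac{A_j^2}{2r_j}\Bigr)\le\frac{\sqrt2\,\tau_jA_j}{\sqrt{r_j}}+\frac{A_j^2}{2r_j}.
\]
By Lemma~\ref{lem:R}(a), $|\tau|\le1$. Integrate the bounds of Lemma~\ref{lem:R}(b) along the segment from $\log r^0$ to $\log r$. Using $r_2,r_3\ge6/7$ and $0.11\cdot7/6<0.15$, we obtain
\[
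\log\frac{R_1(r)}{R_1(r^0)}\le\min\Bigl\{0.15\bigl(\sqrt{2s}+s/2\bigr),\ 0.26\log\tfrac{104}{95}\Bigr\}.
\]
Recall that $s=2m^2/(1-m^2)$. For $m\le0.08$, the first entry is at most $0.314m$, while the right side of \eqref{eq:gain} is at least $0.319m$. For $0.08\le m\le0.16$, the second entry is less than $0.024$, while the right side of \eqref{eq:gain} exceeds $0.025$. In both cases $\tR_1(s,r)<R_1(r^0)$.
\end{proof}

\end{document}
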